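\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\title{One constant, continuum many reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}

\begin{document}

\begin{abstract}
We construct a finitely bounded homogeneous structure in a finite relational language which has no proper non-trivial reduct, but has continuum many once a single element is named. This answers, for finitely homogeneous structures, a question going back to Junker and Ziegler. We also find two such structures without proper non-trivial reducts whose free superposition has continuum many. Both results rest on a way of hiding an arbitrary countable structure in a graph whose automorphism group is maximal-closed. It shows moreover that every closed subgroup of $\Sym(\mathbb N)$ is a quotient of a maximal-closed one.
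\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting reducts.}
A \emph{reduct} of a structure $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$ without parameters. Reducts are always counted up to interdefinability. If $\Delta$ is countable and $\omega$-categorical, they correspond bijectively to the permutation groups which contain $\Aut(\Delta)$ and are closed under pointwise convergence. We refer to~\cite{Hodges} for this and for other standard facts of model theory.

Call a countable structure \emph{finitely homogeneous} iff it is homogeneous in a finite relational language. Such a structure is \emph{finitely bounded} iff for some $\ell$, a finite structure embeds into it as soon as all its substructures with at most $\ell$ elements do. Thomas~\cite{Thomas} conjectured that finitely homogeneous structures have finitely many reducts. Very recently, Carnevale, Feller, Karl and Pinsker~\cite{CFKP} refuted the conjecture, building on an example of Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK}. Having finitely many reducts is thus a property which some finitely homogeneous structures enjoy and others do not, and one would like to know how robust it is.

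\subsection{Adding a constant.}
The mildest change one can make to a structure is to name one of its elements. The order of the rationals has 5 reducts~\cite{Cameron}, and 116 after adding a constant~\cite{JZ}. The homogeneous $K_n$-free graph has 2 reducts~\cite{Thomas}, and 13 or 16 after adding a constant~\cite{Pongracz}. The question whether finiteness always survives goes back to Junker and Ziegler~\cite{JZ}.

For $\omega$-categorical structures in general it does not: the countably infinite vector space over the two-element field has finitely many reducts~\cite{BKS}, and infinitely many once a non-zero vector is named~\cite{BCS}. That structure is not finitely homogeneous, however. The counterexample of~\cite{CFKP} is finitely homogeneous, but has infinitely many reducts from the outset. This leaves the following problem.

\begin{prob}\label{prob:JZ}
Let $\Delta$ be finitely homogeneous with finitely many reducts. Does every expansion of $\Delta$ by a constant have finitely many reducts?
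\end{prob}

We show that the answer is negative, and that the jump can be as large as is conceivable: from two reducts, namely the structure itself and the pure set, to $2^{\aleph_0}$.

\subsection{Free superpositions.}
Consider two homogeneous structures in disjoint languages whose ages have strong amalgamation. Their \emph{free superposition} is the Fra\"iss\'e limit of the class of finite sets carrying one structure from each of the two ages. The random ordered graph arises in this way, and has finitely many reducts~\cite{BPP}. We will see that this operation, too, can lead from two reducts to $2^{\aleph_0}$.

\subsection{Maximal-closed groups.}
Let $V$ be a countably infinite set. A closed proper subgroup of $\Sym(V)$ is \emph{maximal-closed} iff no closed group lies strictly between it and $\Sym(V)$. Examples which are not oligomorphic were given by Bodirsky and Macpherson~\cite{BM} and by Kaplan and Simon~\cite{KS}. Agarwal and Kompatscher~\cite{AK} obtained $2^{\aleph_0}$ pairwise non-isomorphic examples from the underlying graphs of Henson digraphs. Our construction shows that maximality places no restriction at all on the quotients of a closed group. It also shows that a classification of maximal-closed groups up to conjugacy would contain a classification of all countable structures up to isomorphism.

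\subsection{Canonical functions without a Ramsey expansion.}
We use the elements of a given structure $\Omega$ as the edge colours of a generic graph, and restrict the colourings of large cliques so that the uncoloured graph remembers $\Omega$. Producing quotients by generically labelling tuples is an idea of Cherlin and Hrushovski (see~\cite{EH}), and coding relations by finite patterns is in the spirit of Hrushovski's encoding (see~\cite[Section~7.4]{Hodges}). That the underlying graph of a structure with forbidden cliques can have a maximal-closed automorphism group is the phenomenon found in~\cite{AK}.

To prove maximality we use the method of \emph{canonical functions}~\cite{BP,BPT}. It normally requires an $\omega$-categorical Ramsey expansion, and the structure of~\cite{CFKP} has none. We therefore keep all colours fixed, and regularize only whether the image of a pair is an edge. For this the theorem of Ne\v{s}et\v{r}il and R\"odl is enough, whatever $\Omega$ may be. With a single colour, the argument specializes to a proof of Thomas' theorem on the $K_n$-free graphs~\cite{Thomas}.

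\section{The Results}

\subsection{Hiding a structure in a graph.}
All structures are relational, non-empty and at most countable, and so are their languages unless these are said to be finite. A permutation group is \emph{oligomorphic} iff it has finitely many orbits on $n$-tuples for every $n$. A \emph{quotient} of a topological group is its image under a continuous open surjective homomorphism.

\begin{thm}\label{thm:main}
Let $\Omega$ be a structure in a finite language such that $\Aut(\Omega)$ is transitive. Then there is a countably infinite graph $\Gamma_\Omega=(V;E)$ whose automorphism group $G$ has the following properties.
\begin{enumerate}
\item $G$ is maximal-closed, and is transitive on edges and on non-edges.
\item $\Aut(\Omega)$ is a quotient of $G$.
\item For every $o\in V$, the poset of closed supergroups of $\Aut(\Omega)$ embeds into the poset of closed supergroups of the stabilizer $G_o$.
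\item If $\Aut(\Omega)$ is oligomorphic, then so is $G$.
\item If $\Omega$ is homogeneous, then $\Gamma_\Omega$ is interdefinable with a finitely homogeneous structure whose age has strong amalgamation. This structure is finitely bounded if $\Omega$ is.
\end{enumerate}
\end{thm}

\subsection{Constants and superpositions.}
We apply this theorem to the following structure. The statement collects Proposition~4.6, Lemma~4.8, Remark~4.10, Theorem~1, and the facts established in Section~5 of~\cite{CFKP}.

\begin{thm}[Carnevale, Feller, Karl and Pinsker~\cite{CFKP}]\label{thm:CFKP}
There is a finitely bounded, finitely homogeneous structure $\Omega_0$ with transitive automorphism group such that the following hold.
\begin{enumerate}
\item $\Omega_0$ has $2^{\aleph_0}$ reducts.
\item There are non-empty definable relations $Q_k$ of arity $4^k$, for $k\geq 1$, and functions $f_n\colon\Omega_0\to\{0,1\}$, for $n\geq 1$, such that for every $(z_1,\dots,z_{4^k})\in Q_k$ the sum $\sum_i f_n(z_i)$ is odd if and only if $k=n$.
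\end{enumerate}
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:CFKP}(1) together solve Problem~\ref{prob:JZ}.

\begin{cor}\label{cor:JZ}
There is a finitely bounded, finitely homogeneous structure with exactly two reducts, every expansion of which by one constant has $2^{\aleph_0}$ reducts.
\end{cor}

The second part of Theorem~\ref{thm:CFKP} leads to the analogous statement for superpositions.

\begin{thm}\label{thm:super}
There are two finitely bounded, finitely homogeneous structures whose ages have strong amalgamation, such that each has exactly two reducts while their free superposition has $2^{\aleph_0}$ reducts.
\end{thm}

\subsection{Arbitrary closed groups.}
At the price of a second constant, the assumptions on $\Omega$ can be dropped.

\begin{thm}\label{thm:universal}
To every structure $\Delta$ one can assign a maximal-closed group $G(\Delta)$ on a countably infinite set such that the following hold.
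\begin{enumerate}
\item $\Aut(\Delta)$ is a quotient of $G(\Delta)$, and $G(\Delta)$ is oligomorphic if $\Aut(\Delta)$ is.
\item The poset of closed supergroups of $\Aut(\Delta)$ embeds into that of the pointwise stabilizer in $G(\Delta)$ of any two distinct points.
\item Structures $\Delta,\Delta'$ in the same language are isomorphic if and only if $G(\Delta)$ and $G(\Delta')$ are isomorphic as permutation groups.
\end{enumerate}
\end{thm}

Every closed subgroup of $\Sym(\mathbb N)$ is the automorphism group of a structure, so we obtain the following.

\begin{cor}
Every closed subgroup of $\Sym(\mathbb N)$ is a quotient of a maximal-closed subgroup of $\Sym(\mathbb N)$. If the former is oligomorphic, the latter can be chosen oligomorphic.
\end{cor}

\subsection{Organization of the paper.}
Section~\ref{sect:prelims} introduces generic coloured graphs and the Ramsey-theoretic lemma which we need about them. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}. In Section~\ref{sect:applications} we derive Theorems~\ref{thm:super} and~\ref{thm:universal}, and discuss the case of Ramsey structures.

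\section{Coloured Graphs and Ramsey Theory}\label{sect:prelims}

\subsection{Generic coloured graphs.}
Graphs are simple and undirected, and $xy$ denotes the pair $\{x,y\}$ of distinct vertices. Let $C$ be a non-empty, at most countable set. A \emph{$C$-graph} is a graph together with a function $c$ from its edges to $C$. Embeddings of $C$-graphs preserve edges, non-edges and colours.

\begin{defn}
A \emph{clique system} over $C$ is a class $\K$ of finite complete $C$-graphs which is closed under isomorphisms and induced subgraphs, and contains all complete $C$-graphs with at most two vertices. A $C$-graph is \emph{admissible} iff all its finite cliques belong to $\K$.
\end{defn}

The \emph{free amalgam} of two $C$-graphs over a common induced subgraph is obtained by gluing them along this subgraph without adding edges. Each of its cliques lies in one of the two graphs, so free amalgams of admissible graphs are admissible. Fra\"iss\'e's theorem now gives the following.

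\begin{fact}\label{fact:fraisse}
Up to isomorphism, there is a unique countably infinite admissible $C$-graph $M=M(\K)=(V;E,c)$ with the \emph{extension property}: if $S$ is finite and admissible, then every embedding of an induced subgraph of $S$ into $M$ extends to $S$. Every isomorphism between finite induced subgraphs of $M$ extends to an automorphism of $M$.
\end{fact}

The elements of $\Aut(M)$ fix every colour. To move colours, let $\gamma\in\Sym(C)$. We say that $\gamma$ \emph{preserves} $\K$ iff recolouring by $\gamma$ maps $\K$ onto itself. A \emph{$\gamma$-map} is an injection $p$ from a subset of $V$ to $V$ which preserves edges and non-edges and satisfies $c(p[e])=\gamma(c(e))$ for all edges $e$ in its domain. A \emph{lift} of $\gamma$ is a $\gamma$-map which is a permutation of $V$.

\begin{lem}\label{lem:lift}
If $\gamma$ preserves $\K$, then every $\gamma$-map with finite domain extends to a lift of $\gamma$.
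\end{lem}
\begin{proof}
The $C$-graph $(V;E,\gamma\circ c)$ is admissible and has the extension property. The given map is a finite partial isomorphism from it to $M$. By Fact~\ref{fact:fraisse}, it extends to an isomorphism.
\end{proof}

\subsection{A structure on the colours.}
Let $\Omega$ be a structure with domain $C$. For an $r$-ary relation $R$ on $C$, define a $2r$-ary relation $R^*$ on $V$ by
\[
R^*(x_1,y_1,\dots,x_r,y_r)\ \Leftrightarrow\ x_1y_1,\dots,x_ry_r\in E\ \text{ and }\ R(c(x_1y_1),\dots,c(x_ry_r)).
\]
In particular, $=^*$ expresses that two edges have the same colour. Let $M^\Omega$ be the structure on $V$ whose relations are $E$, $=^*$, and $R^*$ for all relations $R$ of $\Omega$.

\begin{lem}\label{lem:transfer}
Suppose that all automorphisms of $\Omega$ preserve $\K$.
\begin{enumerate}
\item The automorphisms of $M^\Omega$ are the lifts of the automorphisms of $\Omega$. The resulting homomorphism $\pi\colon\Aut(M^\Omega)\to\Aut(\Omega)$ is continuous, open and surjective.
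\item If $\Aut(\Omega)$ is oligomorphic, then so is $\Aut(M^\Omega)$.
\item If $\Omega$ is homogeneous, then $M^\Omega$ is homogeneous and its age has strong amalgamation.
\item If $\Omega$ is finitely homogeneous and finitely bounded, and the members of $\K$ have bounded size, then $M^\Omega$ is finitely bounded.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every colour occurs in $M$. An automorphism of $M^\Omega$ preserves $E$ and $=^*$, so it is a lift of a unique $\gamma\in\Sym(C)$. A lift of $\gamma$ preserves $R^*$ if and only if $\gamma$ preserves $R$. This proves the first assertion. A lift which fixes an edge fixes its colour, so $\pi$ is continuous. By Lemma~\ref{lem:lift}, $\pi$ maps the pointwise stabilizer of a finite set $A\subseteq V$ onto the pointwise stabilizer of the colours occurring on $A$. Hence it is open and surjective.

(2) By Lemma~\ref{lem:lift}, the orbit of a tuple is determined by its equalities, its edges, and the $\Aut(\Omega)$-orbit of the tuple of colours of these edges.

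(3) A finite partial isomorphism of $M^\Omega$ induces a finite partial isomorphism of $\Omega$, which extends to some $\gamma\in\Aut(\Omega)$. So it is a $\gamma$-map, and Lemma~\ref{lem:lift} applies. To amalgamate two finite structures strongly, embed them into $M^\Omega$ so that the embeddings agree on their common part, and form the free amalgam of the resulting $C$-graphs over this part.

(4) Let $r\geq 2$ bound the arities of $\Omega$, let $\ell$ witness that $\Omega$ is finitely bounded, and let $q$ bound the size of the members of $\K$. Let $X$ be a finite structure all of whose substructures with at most $\max(4r,2\ell,q+1)$ elements embed into $M^\Omega$. By the condition on $4r$ elements, $E$ is a graph on $X$ and $=^*$ is an equivalence relation on its edges. Moreover, each $R^*$ holds only on tuples of edges and depends only on their classes. So the classes form a structure in the language of $\Omega$. Any $\ell$ classes are represented on $2\ell$ vertices, and hence this structure embeds into $\Omega$. The embedding turns $X$ into a $C$-graph.

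Let $Z$ be a clique of $X$ with at most $q+1$ vertices. An embedding of $Z$ into $M^\Omega$ gives it a second colouring, with which it belongs to $\K$. The two colourings differ by a finite partial isomorphism of $\Omega$, and therefore by an automorphism of $\Omega$. Thus $Z\in\K$ also with the first colouring, and in particular $|Z|\leq q$. It follows that $X$ is admissible, so it embeds into $M^\Omega$.
\end{proof}

\subsection{Canonical graphs.}
We use the following theorem; see also the survey~\cite{HK}.

\begin{thm}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}]\label{thm:NR}
Let $\D$ be a class of finite structures in a finite language which is closed under isomorphisms, substructures and free amalgams. Let $\D^<$ consist of all expansions of its members by a linear order. Then for all $P,B\in\D^<$ and $k\geq 1$ there is $X\in\D^<$ such that for every partition of the copies of $P$ in $X$ into $k$ classes, some copy of $B$ in $X$ has all its copies of $P$ in one class.
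\end{thm}

By iteration, the same holds for finitely many structures $P$ simultaneously.

We identify a graph on $V$ with its set of edges. These graphs form a compact space in the product topology, on which $\Sym(V)$ acts by homeomorphisms.

\begin{defn}
Let $A\subseteq V$ be finite. Two pairs \emph{have the same type over $A$} iff some automorphism of $M$ fixes $A$ pointwise and maps one onto the other. A graph $Y$ on $V$ is \emph{canonical over $A$} iff any two pairs of the same type over $A$ are both in $Y$ or both outside $Y$.
\end{defn}

By Fact~\ref{fact:fraisse}, the type of $xy$ over $A$ can be read off the $C$-graph induced on $A\cup\{x,y\}$.

\begin{lem}\label{lem:canonical}
Let $\Y$ be a closed $\Aut(M)$-invariant set of graphs on $V$, let $Y\in\Y$, and let $A\subseteq V$ be finite. Then some member of $\Y$ is canonical over $A$ and agrees with $Y$ on $A$.
\end{lem}
\begin{proof}
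By compactness, it suffices to find for every finite $S\supseteq A$ a member of $\Y$ which agrees with $Y$ on $A$ and satisfies the condition of canonicity for the pairs in $S$.

Let $C_0$ be the finite set of colours occurring on $S$. A \emph{label} specifies how a vertex is joined to $A$: for each element of $A$ it prescribes a non-edge or an edge with a colour from $C_0$. Let $\D$ be the class of finite graphs $X$ with edge colours in $C_0$ and labelled vertices such that the $C$-graph $A\cup X$, with $X$ joined to $A$ according to the labels, is admissible. Viewing labels as unary relations, we see that $\D$ satisfies the hypotheses of Theorem~\ref{thm:NR}.

Order $B:=S\setminus A$ so that the vertices with any given label form an interval. Then two pairs in $B$ of the same type over $A$ are isomorphic as members of $\D^<$. Indeed, if the two labels of a pair differ then they determine its order, and if they coincide then the pair is symmetric.

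Apply Theorem~\ref{thm:NR} to $B$ and all its substructures with one or two elements, with $k=2^{|A|+1}$. Embed $A\cup X$ into $M$ over $A$, where $X$ is the resulting structure. Partition the vertices of $X$ according to their $Y$-neighbours in $A$, and the pairs of $X$ according to membership in $Y$. The copy of $B$ provided by the theorem yields an embedding of $S$ into $M$ which fixes $A$ pointwise. Extend it to $g\in\Aut(M)$. Then $g^{-1}[Y]$ is as required.
\end{proof}

\section{The Proof}\label{sect:proof}

\subsection{Maximality.}
This subsection is devoted to the following statement, in which the colours carry no structure.

\begin{prop}\label{prop:maximal}
Let $\K$ be a clique system over $C$ whose members have bounded size. Suppose that the permutations of $C$ which preserve $\K$ act transitively on $C$. Let $M(\K)=(V;E,c)$. Then $\Aut(V;E)$ is maximal-closed.
\end{prop}

Let $Q$ be a member of $\K$ of the largest size $q\geq 2$. Fix a closed group $H\supsetneq\Aut(V;E)$, and let $\Y$ be the closure of $\{h^{-1}[E] : h\in H\}$. The set $\Y$ is $\Aut(M)$-invariant. On any finite set, a graph $Y\in\Y$ agrees with $h^{-1}[E]$ for some $h\in H$. In particular,
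\begin{equation}\label{eq:clique}
\text{no member of $\Y$ has a clique with $q+1$ vertices.}
\end{equation}

\begin{defn}
Let $Y\in\Y$. A pair is \emph{changed} iff it belongs to exactly one of $E$ and $Y$. The words edge and non-edge always refer to $E$. We say that $Y$ \emph{erases} $\omega\in C$ iff for every finite admissible $S$ and every edge $e$ of $S$ of colour $\omega$, there is an embedding $\iota\colon S\to M$ such that $\iota[e]$ is changed and all changed pairs in $\iota[S]$ are edges.
\end{defn}

\begin{lem}\label{lem:erase}
If some $Y\in\Y$ erases some colour, then $H=\Sym(V)$.
\end{lem}
\begin{proof}
Suppose that $Y$ erases $\omega$, and let $S\subseteq V$ be a finite set containing an edge $e$. We show that some element of $H$ maps $S$ to a set with fewer edges. By transitivity and Lemma~\ref{lem:lift}, we may assume that $e$ has colour $\omega$. Take $\iota$ as in the definition and extend it to $g\in\Aut(M)$. Choose $h\in H$ such that $h^{-1}[E]$ agrees with $Y$ on $\iota[S]$. Then $hg[S]$ has fewer edges than $S$.

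By induction, $H$ maps every tuple of distinct vertices to one which spans no edge. Any two such tuples of equal length lie in the same orbit of $\Aut(M)$. Hence $H$ is $n$-transitive for all $n$, and being closed it equals $\Sym(V)$.
\end{proof}

Pick an element of $H\setminus\Aut(V;E)$. This permutation or its inverse sends some edge $ab$ to a non-edge. Set $A:=\{a,b\}$. By Lemma~\ref{lem:canonical} we can fix $Y\in\Y$ which is canonical over $A$ and for which $ab$ is changed. Let $U$ be the set of vertices outside $A$ which are adjacent to neither $a$ nor $b$.

We will use three admissible test graphs with $q+1$ vertices:
\begin{itemize}
\item $S_0$ has no edges, and we set $T_0:=\emptyset$;
\item $S_1$ consists of $Q$ and an isolated vertex, which forms the set $T_1$;
\item $S_2$ is the free amalgam of two copies of $Q$ over $q-1$ vertices, and $T_2$ consists of the remaining two vertices.
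\end{itemize}
In each case $|T_w|=w$, and the non-edges of $S_w$ are precisely the pairs which contain $T_w$.

\begin{lem}\label{lem:outside}
If some changed pair is disjoint from $A$, then $Y$ erases a colour.
\end{lem}
\begin{proof}
Among the changed pairs $p$ disjoint from $A$, call those \emph{minimal} for which $|p\setminus U|$ takes its least value $w\in\{0,1,2\}$. Let $p$ be minimal, and set $T:=p\setminus U$.

Let $S$ be a finite admissible graph with an induced subgraph $T'$ isomorphic to $T$. Form the free amalgam of $S$ and $A\cup T$, identifying $T'$ with $T$. The extension property gives an embedding $\iota\colon S\to M$ which maps $T'$ onto $T$ and $S\setminus T'$ into $U$. Every pair in $\iota[S]$ is disjoint from $A$, and its part outside $U$ is a subset of $T$. Therefore
\begin{equation}\label{eq:minimal}
\text{every changed pair in $\iota[S]$ contains $T$ and is minimal.}
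\end{equation}

Suppose that $p$ is a non-edge, and take $(S,T')=(S_w,T_w)$. All non-edges of $\iota[S]$ have the same type over $A$ as $p$, so they are changed. By~\eqref{eq:minimal}, no edge of $\iota[S]$ is changed. Thus $\iota[S]$ is a clique of $Y$, contradicting~\eqref{eq:clique}. We conclude that every minimal pair is an edge.

Now let $S$ be any finite admissible graph with an edge $e$ of colour $c(p)$, and let $T'$ be a subset of $e$ with $w$ elements. Then $\iota[e]$ has the same type over $A$ as $p$, and so it is changed. By~\eqref{eq:minimal}, all changed pairs in $\iota[S]$ are minimal, and hence edges. So $Y$ erases $c(p)$.
\end{proof}

\begin{lem}\label{lem:inside}
If every changed pair meets $A$, then $Y$ erases a colour.
\end{lem}
\begin{proof}
No pair $au$ with $u\in U$ is changed. Otherwise all such pairs would be changed, and $a$ together with a copy of $Q$ inside $U$ would contradict~\eqref{eq:clique}. The same holds for $b$.

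Case 1: Possibly after exchanging $a$ and $b$, there is a changed pair $ax$ such that $x\notin A$ and $x$ is not adjacent to $b$. By the preceding remark, every such pair is an edge. Let $S$ be a finite admissible graph with an edge $a'x'$ of colour $c(ax)$. Form the free amalgam of $S$ and $A$, identifying $a'$ with $a$. We get an embedding $\iota\colon S\to M$ which sends $a'$ to $a$, and all other vertices to non-neighbours of $b$ outside $A$. The pair $a\,\iota(x')$ has the same type over $A$ as $ax$, so it is changed. Every changed pair in $\iota[S]$ consists of $a$ and a non-neighbour of $b$, so it is an edge. Thus $Y$ erases $c(ax)$.

Case 2: Case 1 does not apply. We claim that there is a changed pair $p$ with the following property: whenever $S$ is finite and admissible and $p'\subseteq S$ is isomorphic to $p$, some embedding $\iota\colon S\to M$ maps $p'$ onto $p$ so that $p$ is the only changed pair in $\iota[S]$.

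If $ab$ is the only changed pair, take $p=ab$. Otherwise, by symmetry, there is a changed pair $p=ax$ with $x\notin A$. Form the free amalgam of $S$ and $\{a,b,x\}$, identifying $p'$ with $p$. The resulting embedding sends $S\setminus p'$ to non-neighbours of $b$ outside $A$. Any changed pair in its image other than $p$ would put us in Case~1. This proves the claim.

If $p$ were a non-edge, then $(S,p')=(S_2,T_2)$ would contradict~\eqref{eq:clique}. So $p$ is an edge, and the claim shows that $Y$ erases $c(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
Since $M$ has both edges and non-edges, $\Aut(V;E)\neq\Sym(V)$. By Lemmas~\ref{lem:erase}, \ref{lem:outside} and~\ref{lem:inside}, every closed group $H\supsetneq\Aut(V;E)$ equals $\Sym(V)$.
\end{proof}

\subsection{Recovering the colours from the graph.}\label{subsect:construction}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and let $C$ be its domain. A \emph{component} of a relation is obtained by identifying some of its variables, possibly none, and then keeping only the tuples with pairwise distinct entries. Every relation is quantifier-free interdefinable with its finitely many components. The unary components of the relations of $\Omega$ are empty or equal to $C$, by transitivity. Let $R_1,\dots,R_s$ be the other components, and let $r_i\geq 2$ be the arity of $R_i$.

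Choose $m\geq 7$ and pairwise distinct sequences of positive integers
\[
\mu_{i,1}<\dots<\mu_{i,r_i}\qquad(1\leq i\leq s),
\]
each with sum $\binom m2$. For large $m$ one can take $\mu_{i,j}=i+j-1$ for $j<r_i$, the last term being determined by the sum.

\begin{defn}
Let $\K_\Omega$ consist of the finite complete $C$-graphs $X$ which satisfy the following conditions.
\begin{itemize}
\item[(K1)] $X$ has at most $m+1$ vertices.
\item[(K2)] If $X$ has $m+1$ vertices, then all its edges have the same colour.
\item[(K3)] For all $i$ and all $\omega_1,\dots,\omega_{r_i}\in C$: if $X$ has $m$ vertices and each $\omega_j$ occurs on exactly $\mu_{i,j}$ edges of $X$, then $R_i(\omega_1,\dots,\omega_{r_i})$ holds.
\end{itemize}
\end{defn}

Cliques with fewer than $m$ vertices are unrestricted. Monochromatic cliques satisfy~(K3) because $r_i\geq 2$. Hence $\K_\Omega$ is a clique system, and it is preserved by $\Aut(\Omega)$. Set $M:=M(\K_\Omega)=(V;E,c)$ and $\Gamma_\Omega:=(V;E)$.

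\begin{lem}\label{lem:define}
The structures $\Gamma_\Omega$ and $M^\Omega$ are interdefinable. The formulas defining $=^*$ and $R_1^*,\dots,R_s^*$ in $\Gamma_\Omega$ depend only on $m$ and the numbers $\mu_{i,j}$.
\end{lem}
\begin{proof}
We claim that edges $e,e'$ have the same colour if and only if there is an edge $f$ such that each of $e\cup f$ and $e'\cup f$ is contained in a clique with $m+1$ vertices. The condition is sufficient by~(K2). Conversely, let $e$ and $e'$ have colour $\omega$. Add two new vertices to $e\cup e'$, and join them to each other and to all of $e\cup e'$ by edges of colour $\omega$. The result has at most $6<m$ vertices, so it is admissible. Thus the two new vertices can be realized as an edge $f$ of $M$. The cliques $e\cup f$ and $e'\cup f$ are monochromatic, and by the extension property each lies in a monochromatic clique with $m+1$ vertices. So $=^*$ is definable.

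Next, $R_i(\omega_1,\dots,\omega_{r_i})$ holds if and only if $M$ has a clique with $m$ vertices in which each $\omega_j$ occurs exactly $\mu_{i,j}$ times. One direction is~(K3). For the other, note that the entries of a tuple in $R_i$ are distinct, so there is a complete $C$-graph with these multiplicities. The increasing sequence of its multiplicities determines $i$ and the tuple. Hence the premise of~(K3) holds for no other index or tuple, and the graph belongs to $\K_\Omega$. This defines $R_i^*$ from $E$ and $=^*$. Finally, for each relation $R$ of $\Omega$, the relation $R^*$ is quantifier-free definable from $E$, $=^*$ and the $R_i^*$.
\end{proof}

\subsection{Supergroups of a stabilizer.}
Once a vertex is named, each of its neighbours carries a colour, and a reduct may retain these colours while forgetting the graph. The next lemma expresses this in terms of groups.

\begin{lem}\label{lem:fibres}
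Let $V$ and $D$ be at most countable, and let $G_1\leq\Sym(V)$ and $G_2\leq\Sym(D)$. Let $N\subseteq V$ be $G_1$-invariant, and let $\lambda\colon N\to D$ be such that $\lambda^{-1}(d)$ is infinite for every $d\in D$. Suppose that for every $g\in G_1$ there is $\gamma\in G_2$ with $\lambda(g(x))=\gamma(\lambda(x))$ for all $x\in N$. Then the poset of closed supergroups of $G_2$ embeds into that of $G_1$.
\end{lem}
\begin{proof}
Let $P$ be the closed group of all permutations of $V$ which preserve $N$ and permute the fibres of $\lambda$. The induced homomorphism $\rho\colon P\to\Sym(D)$ is continuous. It is surjective because all fibres have the same cardinality. By assumption $G_1\leq P$ and $\rho[G_1]\leq G_2$. Hence $H\mapsto\rho^{-1}[H]$ is the desired embedding.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
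By Lemma~\ref{lem:define} we have $G=\Aut(M^\Omega)$. So (2), (4) and~(5) follow from Lemma~\ref{lem:transfer}. Since $\Aut(\Omega)$ is transitive, Proposition~\ref{prop:maximal} shows that $G$ is maximal-closed, and Lemma~\ref{lem:lift} shows that it is transitive on edges and on non-edges. This is~(1).

For~(3), let $N$ be the set of neighbours of $o$, and set $\lambda(x):=c(ox)$. By the extension property, $\lambda$ takes every value in $C$ infinitely often. For $g\in G_o$ and $x\in N$ we have $\lambda(g(x))=\pi(g)(\lambda(x))$. Now apply Lemma~\ref{lem:fibres}.
\end{proof}

\section{Superpositions and Arbitrary Closed Groups}\label{sect:applications}

\subsection{Proof of Theorem~\ref{thm:super}.}
Let $\Omega:=\Omega_0$ be the structure of Theorem~\ref{thm:CFKP}. Consider the finite $\K_\Omega$-admissible graphs equipped with a second, arbitrary and uncoloured, graph on the same vertices. Their Fra\"iss\'e limit has the form $(M,F)$, where $M=M(\K_\Omega)$ and $(V;F)$ is the random graph.

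Let $T$ be the $6$-ary relation which holds of two triples, each with distinct entries, iff the numbers of $F$-edges on them have the same parity. The group $\Aut(V;T)$ is the largest proper closed supergroup of $\Aut(V;F)$ in Thomas' classification~\cite{Thomas}. So $(V;T)$ has exactly two reducts, and by Theorem~\ref{thm:main} the same is true for $M^\Omega$.

\begin{lem}
The structure $(V;T)$ is homogeneous and finitely bounded, and its age has strong amalgamation. The free superposition of $M^\Omega$ and $(V;T)$ is $(M^\Omega,T)$.
\end{lem}
\begin{proof}
Let $S\subseteq V$ be finite, and let $S^+$ be a member of the age of $(V;T)$ which extends the structure induced on $S$. Its relation comes from some graph $F^+$ on $S^+$. We may assume that $F^+$ agrees with $F$ on $S$. Indeed, the parities of the two graphs agree on all triples of $S$ or on none, and after complementing $F^+$ if necessary they agree on all. The symmetric difference of the two graphs on $S$ then has an even number of edges on every triple. So it consists of all pairs between some $Z\subseteq S$ and $S\setminus Z$. Flipping in $F^+$ all pairs between $Z$ and $S^+\setminus Z$ removes this difference and changes no parity.

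It follows that $S^+$ embeds into $(V;T)$ over $S$, with $S^+\setminus S$ avoiding any given finite set. This gives homogeneity and strong amalgamation. Suppose that $S^+$ also carries a structure from the age of $M^\Omega$ which extends the one on $S$. Since $M^\Omega$ is homogeneous, this structure comes from an admissible $C$-graph extending the one on $S$. The extension property of $(M,F)$ then embeds both structures over $S$ simultaneously. So $(M^\Omega,T)$ is the free superposition.

Finally, a finite structure embeds into $(V;T)$ if and only if its relation is an equivalence relation on the $3$-element subsets with at most two classes, such that every $4$-element set contains an even number of triples from each class. For the non-trivial direction, fix a class and a vertex $v$, and join $x$ and $y$ iff $\{v,x,y\}$ lies in that class. These conditions involve at most nine elements at a time.
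\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Call a sequence of $4^k$ monochromatic triangles of $M$ a \emph{$k$-block} iff their colours form a tuple in $Q_k$. Such sequences exist for every $k\geq 1$. The \emph{parity} of a block is the parity of the sum, over its triangles, of their numbers of $F$-edges. Let $\widehat Q_k$ be the $3\cdot 4^k$-ary relation consisting of the even $k$-blocks. Since $4^k$ is even, a block is even if and only if an even number of its triangles are $T$-related to the first one. Hence $\widehat Q_k$ is definable in $(M^\Omega,T)$.

As in~\cite{BCS,CFKP}, we separate these relations by flipping bits. For $n\geq 1$, let $F_n$ be the symmetric difference of $F$ and $\{e\in E : f_n(c(e))=1\}$. This modification of the second graph is an involution on the class of finite structures whose limit is $(M,F)$, and it commutes with taking substructures. So $(M,F_n)$ is also a Fra\"iss\'e limit of that class, and there is an isomorphism $h_n\colon(M,F_n)\to(M,F)$.

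The map $h_n$ permutes the $k$-blocks. If a $k$-block has colours $z_1,\dots,z_{4^k}$, then $h_n$ changes its parity by $3\sum_i f_n(z_i)$, which is odd if and only if $k=n$. Thus $h_n$ is an automorphism of the reduct $(V;(\widehat Q_k)_{k\in I})$ if and only if $n\notin I$. Distinct sets $I$ of positive integers therefore give distinct reducts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}.}
We first pass from $\Delta$ to a transitive structure in a fixed finite language, by means of another coloured graph. Let $D$ be the domain of $\Delta$. Let $R_1,R_2,\dots$ list all components of its relations, this time including the unary ones, and let $r_i$ be the arity of $R_i$. Choose pairwise distinct numbers $n_i\geq 4$ and positive integers $\nu_{i,1}<\dots<\nu_{i,r_i}$ with sum $\binom{n_i}2-n_i$. These choices depend only on the language of $\Delta$.

Let $\Delta^+$ be obtained from $\Delta$ by adding a new element $\star$ and a unary relation $P=\{\star\}$. An \emph{$i$-marker for} $(d_1,\dots,d_{r_i})\in D^{r_i}$ is a complete $(D\cup\{\star\})$-graph with $n_i$ vertices in which the edges of colour $\star$ form a Hamiltonian cycle, and each $d_j$ occurs exactly $\nu_{i,j}$ times. A marker determines both $i$ and the tuple. Call it \emph{false} iff the tuple is not in $R_i$.

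Let $\K'$ be the clique system of all finite complete $(D\cup\{\star\})$-graphs which contain no false marker. It is preserved by $\Aut(\Delta^+)$. Let $M':=M(\K')=(V';E',c')$, and set
\[
\Omega:=(V';E',=^*,P^*).
\]

\begin{lem}\label{lem:finite}
Each $R_i^*$ is definable in $\Omega$ by a formula depending only on the language of $\Delta$. The group $\Aut(\Omega)$ is transitive and has $\Aut(\Delta)$ as a quotient. It is oligomorphic if $\Aut(\Delta)$ is.
\end{lem}
\begin{proof}
A proper induced subgraph of a marker has no cycle of colour $\star$, so it is not a marker. Hence every marker which is not false belongs to $\K'$. It follows that a tuple lies in $R_i$ if and only if $M'$ contains an $i$-marker for it, and this can be expressed with $E'$, $=^*$ and $P^*$. So $\Omega$ is interdefinable with $(M')^{\Delta^+}$. The group $\Aut(M')$ is transitive by Fact~\ref{fact:fraisse}, and the other assertions follow from Lemma~\ref{lem:transfer}.
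\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Set $G(\Delta):=\Aut(\Gamma_\Omega)$. The language of $\Omega$ does not depend on $\Delta$, so we may use the same numbers $m$ and $\mu_{i,j}$ for all $\Delta$. Maximality and~(1) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}.

For~(2), let $o,o'$ be distinct vertices of $M(\K_\Omega)$. Triangles are unrestricted in $\K_\Omega$. So for all $u,v\in V'$ there are infinitely many common neighbours $x$ of $o$ and $o'$ with $c(ox)=u$ and $c(o'x)=v$. Let $N$ consist of those $x$ for which $uv$ is an edge of $M'$ with colour in $D$, and let $\lambda(x)$ be this colour. Lemma~\ref{lem:fibres} applies to the pointwise stabilizer of $\{o,o'\}$ and $\Aut(\Delta)$.

For~(3), isomorphic structures yield isomorphic graphs by the uniqueness of Fra\"iss\'e limits. Conversely, $G(\Delta)$ has two orbits on unordered pairs, and the edge set of $\Gamma_\Omega$ is the only one of them whose cliques have bounded size. So the permutation group determines the graph. By Lemma~\ref{lem:define}, the graph determines $\Omega$ up to isomorphism, since all unary components of the relations of $\Omega$ are empty. By Lemma~\ref{lem:finite}, $\Omega$ determines $\Delta$ up to isomorphism.
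\end{proof}

\subsection{Discussion.}
The construction transports reducts to a stabilizer, but the infinitely many reducts in Corollary~\ref{cor:JZ} come from $\Omega_0$, which has no $\omega$-categorical Ramsey expansion~\cite{CFKP}. We do not know whether Thomas' conjecture holds for Ramsey structures. What we can show is that for them, it is no stronger than a positive answer to Problem~\ref{prob:JZ}.

Call a finitely homogeneous structure \emph{Ramsey} iff its automorphism group is extremely amenable; for ordered structures this is the Ramsey property of the age~\cite{KPT}. Let $\R$ be the class of reducts of finitely homogeneous Ramsey structures. It is closed under adding constants~\cite{BPT}.

\begin{prop}
The following are equivalent.
\begin{enumerate}
\item Every structure in $\R$ has finitely many reducts.
\item If a structure in $\R$ has finitely many reducts, then so does each of its expansions by a constant.
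\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies~(2). For the converse, we first claim that $M(\K)^\Theta\in\R$ whenever $\Theta$ is a finitely homogeneous Ramsey structure whose automorphisms preserve the clique system $\K$. Let $(M,<)$ be the Fra\"iss\'e limit of the linearly ordered finite admissible graphs, so that $M=M(\K)$. By Theorem~\ref{thm:NR}, applied to finitely many colours at a time, and by~\cite{KPT}, the group $\Aut(M,<)$ is extremely amenable. Lemma~\ref{lem:lift} holds with the same proof for order preserving maps. As in Lemma~\ref{lem:transfer}, it follows that $(M^\Theta,<)$ is finitely homogeneous, and that $\Aut(\Theta)$ is a quotient of its automorphism group with kernel $\Aut(M,<)$. Extreme amenability is preserved by extensions, and the claim follows.

Now let $\Delta$ be a finitely homogeneous Ramsey structure. The claim, applied to $\K'$ and $\Delta^+$, shows that the structure $\Omega$ of Lemma~\ref{lem:finite} is a reduct of a finitely homogeneous Ramsey structure $\Theta$. Applied to $\K_\Omega$ and $\Theta$, it shows that $\Gamma_\Omega\in\R$. This graph has two reducts. Using~(2) twice, we see that its expansion by two constants has finitely many. By Theorem~\ref{thm:universal}(2), so does $\Delta$, and hence so does every reduct of $\Delta$.
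\end{proof}

Finally, our construction doubles arities, so the homogeneous language in Corollary~\ref{cor:JZ} has arity eight even though the structure is interdefinable with a graph. We leave Problem~\ref{prob:JZ} open for structures which are homogeneous in a binary language.

\end{document}
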